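\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\tmc}{\mathscr H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\jw}{\langle w\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Minkowski and Heintze--Karcher inequalities in Heisenberg groups]{The Minkowski and Heintze--Karcher inequalities in Heisenberg groups of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fogagnolo, Pinamonti and Verzellesi used degenerating ellipsoids to show that the Minkowski inequality fails in $\hh^1$. We prove that the failure is local and occurs in every dimension. Each closed mean convex hypersurface of $\hh^n$ is a limit, with converging area and volume, of mean convex hypersurfaces whose \emph{total horizontal mean curvature} tends to any prescribed value in $[0,\infty]$. This also excludes the volumetric Minkowski inequality and the Michael--Simon inequality. In $\hh^1$ a similar flexibility affects every mean curvature functional. By contrast, we show that a \emph{Heintze--Karcher inequality} holds in $\hh^n$ if and only if $n\geq2$. Finally, we find its sharp form among rotationally invariant spheres, for every $n$.
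\end{abstract}
\maketitle

\section{Introduction}
A closed, strictly mean convex hypersurface of Euclidean space can have neither too little nor too much mean curvature. Its total mean curvature is bounded below in terms of its area, by the \emph{Minkowski inequality} (with a dimensional constant, this follows from \cite{MS}). Its total inverse mean curvature is bounded below in terms of the enclosed volume, by the \emph{Heintze--Karcher inequality} \cite{Ros}. We determine which of these bounds survive in the sub-Riemannian Heisenberg groups $\hh^n$.

\medskip
Let $S\subseteq\hh^n$ be a closed hypersurface enclosing $\Om(S)$, with horizontal mean curvature $H$ and sub-Riemannian area $\sigma$ (Section~\ref{sec:pre}). Set $q=2n+1$ and
\[
\tmc_f(S)=\int_Sf(H)\,d\sigma,\qquad \tmc(S)=\int_SH\,d\sigma .
\]
The inequalities in question are positive lower bounds for the scaling invariant quotients
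\[
\Q_{\rm mink}(S)=\frac{\tmc(S)}{\sigma(S)^{\frac{q-1}{q}}},\qquad
\Q_{\rm vol}(S)=\frac{\tmc(S)}{|\Om(S)|^{\frac{q-1}{q+1}}},\qquad
\Q_{\rm hk}(S)=\frac1{|\Om(S)|}\int_S\frac{d\sigma}{H}.
\]
The first two are considered on mean convex hypersurfaces, the third on strictly mean convex ones.

\medskip
The closest earlier work is that of Fogagnolo, Pinamonti and Verzellesi \cite{FPV}, in $\hh^1$. They classify the mean convex critical points of $\tmc$ under an area constraint, and prove that $\Q_{\rm mink}\geq(18\pi)^{1/3}$ for rotationally invariant surfaces. They also show that $\inf\Q_{\rm mink}=0$ in general \cite[Theorem 1.6]{FPV}, by means of the ellipsoids $\{\lambda^{-2}x^2+\lambda^2y^2+t^2=1\}$. These have constant volume and constant total mean curvature, while their area diverges. Hence they leave open a lower bound for $\Q_{\rm vol}$, and a lower bound for $\Q_{\rm mink}$ near a given shape such as the Pansu sphere (the isoperimetric set, according to the recent preprints \cite{CKL1,CKL2}). They give no information for $n\geq2$.

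Our first result settles all these questions. We write $S_j\to S$ if $S_j=\Phi_j(S)$ for smooth diffeomorphisms $\Phi_j$ of $\hh^n$ which are the identity near the characteristic set of $S$, and
\[
\sup_{p\in\hh^n}d(\Phi_j(p),p)\to0,\qquad \sigma(S_j)\to\sigma(S),
\]
where $d$ is the Carnot--Carath\'eodory distance. Then $\Om(S_j)\triangle\Om(S)$ lies in a shrinking neighborhood of $S$, so the enclosed volumes converge too.

\begin{theorem}\label{thm:mink}
Let $n\geq1$, let $S\subseteq\hh^n$ be a closed mean convex hypersurface, and let $\ell\in[0,\infty]$. There are mean convex hypersurfaces $S_j$, strictly mean convex if $S$ is, such that
\[
S_j\to S\qquad\text{and}\qquad\tmc(S_j)\to\ell .
\]
In particular, $\inf\Q_{\rm mink}=\inf\Q_{\rm vol}=0$ in every $\hh^n$, and both infima are approached near every closed mean convex hypersurface.
\end{theorem}

Thus the Michael--Simon inequality $\sigma(S)^{(q-1)/q}\leq C\int_S|H|\,d\sigma$ is false in every Heisenberg group (cf. \cite{Mon} for inequalities of this type in Carnot groups). In $\hh^1$ we can do more, and drive the mean curvature to any positive constant.

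\begin{theorem}\label{thm:f}
Let $S\subseteq\hh^1$ be closed and strictly mean convex, and let $h>0$. Let $f:(0,\infty)\to\rr$ be continuous, with $f(H)\in L^1(S,\sigma)$. There are strictly mean convex surfaces $S_j\to S$ such that
\[
\tmc_f(S_j)\to f(h)\,\sigma(S).
\]
\end{theorem}

So the trivial bound $\tmc_f(S)\geq\sigma(S)\inf f$ cannot be improved by any continuous function of area and volume. For instance, the scaling invariant Willmore-type energy $\int_SH^3\,d\sigma$ has infimum zero. The choice $f(H)=1/H$ answers the Heintze--Karcher problem left open in \cite{FPV}. Here, however, the answer depends on the dimension.

\begin{theorem}\label{thm:hk}
Let $\kappa_n$ be the infimum of $\Q_{\rm hk}$ over closed, strictly mean convex hypersurfaces of $\hh^n$. Then $\kappa_1=0$, and $\kappa_n>0$ for every $n\geq2$.
\end{theorem}

The inequality $\Q_{\rm hk}\geq\frac43$ in $\hh^1$ is stated by Cui and Zhao \cite[Theorem 1.4]{CZ}, who attribute the question to Montefalcone and list the optimal constant as unknown. That statement already conflicts with \cite[Theorem 3.7]{FPV}. By Theorem~\ref{thm:f}, applied to the Kor\'anyi sphere, no positive constant can replace $\frac43$, even for smooth surfaces. Symmetry restores a sharp inequality.

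\begin{theorem}\label{thm:rot}
Let $n\geq1$, and let $S\subseteq\hh^n$ be rotationally invariant, strictly mean convex and homeomorphic to a sphere. Then
\[
\Q_{\rm hk}(S)\geq\frac{16n(n+1)}{(4n+1)^2}.
\]
Equality holds if and only if, up to dilations and vertical translations, $S$ has the profile
\begin{equation}\label{eq:opt}
|z|=\sin^{2/3}\beta,\qquad t=\frac23\int_{\pi/2}^\beta\sin^{4/3}u\,du,\qquad 0\leq\beta\leq\pi .
\end{equation}
\end{theorem}

For $n=1$ the constant is $\frac{32}{25}$, whereas the Pansu and Kor\'anyi spheres both give $\frac43$ \cite{FPV}. For $n\geq2$ we do not determine $\kappa_n$; Theorem~\ref{thm:rot} bounds it from above.

\medskip
Behind Theorems~\ref{thm:mink} and~\ref{thm:f} is the indefinite term in the second variation of $\tmc$ found in \cite{FPV,Ver}. We turn it into a gain of fixed size which can be iterated without losing mean convexity. For $n=1$ we use corrugations, in the spirit of Nash \cite{Nash} and of the bumpy intrinsic graphs of Naor and Young \cite{NY}. For $n\geq2$ we concentrate the curvature in sparse small bumps, as in the homogenization of perforated domains \cite{CM}. Perturbations which violate the Euclidean Minkowski inequality appear in \cite{Gla,CEK}, but those are not mean convex. The positive part of Theorem~\ref{thm:hk} rests on a measure estimate of Alexandrov--Bakelman--Pucci type. As in \cite{Sav}, we touch $S$ from one side. In place of the area formula for the contact set, we correct the barrier at each scale, much as in the variational principle of \cite{BP}. Theorem~\ref{thm:rot} follows from a one-dimensional calibration, a method used for $\tmc$ in \cite[Section 8]{FPV}.

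\subsection*{Plan of the paper}
Section~\ref{sec:pre} contains the preliminaries. In Section~\ref{sec:one} we prove Theorem~\ref{thm:f} and the case $n=1$ of Theorem~\ref{thm:mink}. The case $n\geq2$ is treated in Section~\ref{sec:high}. Theorems~\ref{thm:hk} and~\ref{thm:rot} are proved in Sections~\ref{sec:hk} and~\ref{sec:rot}.

\section{Preliminaries}\label{sec:pre}
\subsection{Heisenberg groups}
We use the conventions of \cite{FPV}. Points of $\hh^n$ are $(z,t)$, with $z=(x_1,\dots,x_n,y_1,\dots,y_n)$, and
\[
(z,t)\cdot(z',t')=\Big(z+z',\,t+t'+\sum_j(x_j'y_j-x_jy_j')\Big).
\]
The left-invariant fields $Z_j=X_j=\partial_{x_j}+y_j\partial_t$, $Z_{n+j}=Y_j=\partial_{y_j}-x_j\partial_t$ and $T=\partial_t$ are declared orthonormal, and $[X_j,Y_j]=-2T$. Horizontal vectors are identified with vectors of $\rr^{2n}$. We set $\nabla F=(Z_iF)_i$ and $\nabla^2F=(Z_iZ_jF)_{i,j}$, so that $|TF|\leq|\nabla^2F|$. For a unit vector $\nu\in\rr^{2n}$, let
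\[
L_\nu F=\sum_{i,j=1}^{2n}(\delta_{ij}-\nu_i\nu_j)Z_iZ_jF .
\]
The dilations $\delta_r(z,t)=(rz,r^2t)$ multiply volume by $r^{q+1}$. The unitary group $U(n)$ acts on $z$ by isometric automorphisms, and $L_{U\nu}(F\circ U^{-1})=(L_\nu F)\circ U^{-1}$.

Let $B(p,r)$ be the open balls of $d$, and $\|p\|=d(0,p)$. We need two classical facts \cite{AR}. First, $\|\cdot\|$ is smooth off the $t$-axis, with unit horizontal gradient. Second, the $z$-projection of a minimizing geodesic is a segment or a circular arc, of the same length, winding at most once.

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$, while $C_S$ may depend on $S$. We fix $\theta\in C_c^\infty((-\frac12,\frac12))$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-\frac14,\frac14]$.

\subsection{Hypersurfaces}
As in \cite{FPV}, hypersurfaces are connected, embedded, of class $C^2$, and smooth away from the characteristic set $S_0$. Ours are always closed. Let $N^{\mathcal H}$ be the horizontal part of the outer Riemannian unit normal. Then $S_0=\{N^{\mathcal H}=0\}$, the horizontal normal is $\nu=N^{\mathcal H}/|N^{\mathcal H}|$, and $\sigma$ is $|N^{\mathcal H}|$ times the Riemannian area. If $F$ is a local defining function, negative in $\Om(S)$, then
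\[
H=\operatorname{div}\nu=L_\nu F/|\nabla F|\qquad\text{on }S\setminus S_0.
\]
Hence $|H|\leq C_S/|N^{\mathcal H}|$, and $\tmc(S)$ is finite. We call $S$ \emph{mean convex} if $H\geq0$, and \emph{strictly mean convex} if $H>0$, on $S\setminus S_0$. The set $S^+=\{p\in S\setminus S_0:H(p)>0\}$ is never empty, as one sees by comparison with the smallest cylinder $\{|z|\leq R\}$ containing $S$.

If $F$ is smooth near $p$, $\nabla F(p)\neq0$, and the restriction of $F$ to $\hh^n\setminus\Om(S)$ has a minimum at $p$, the second derivative test gives
\begin{equation}\label{eq:touch}
p\in S\setminus S_0,\qquad \nu(p)=\frac{\nabla F(p)}{|\nabla F(p)|},\qquad |\nabla F(p)|\,H(p)\leq L_{\nu(p)}F(p).
\end{equation}

\subsection{Intrinsic graphs}\label{sub:graph}
Let $\WW=\{x_1=0\}$, a subgroup of homogeneous dimension $q$. On $\WW$ we write $y$ for $y_1$ and $\tau$ for $t$. In the coordinates $(x,w)\mapsto w\cdot(xe_1)$ of $\hh^n$, which preserve Lebesgue measure,
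\[
X_1=\partial_x,\qquad Y_1=\partial_y-2x\partial_\tau,
\]
and the other $X_j,Y_j$ act on $w$ only. Given $\varphi(w)$, let $\nabla_1^\varphi=\partial_y-2\varphi\partial_\tau$, and let $\nabla^\varphi_2,\dots,\nabla^\varphi_{2n-1}$ be the fields $X_j,Y_j$ with $j\geq2$ (cf. \cite{ASV}). Set $P_i=\nabla_i^\varphi\varphi$ and $W=W[\varphi]=\sqrt{1+|P|^2}$. The boundary of $\{x<\varphi(w)\}$ is non-characteristic, with $\nu=(1,-P)/W$ and
\begin{equation}\label{eq:graph}
d\sigma=W\,dw,\qquad H=H[\varphi]=-\sum_i\nabla_i^\varphi\Big(\frac{P_i}W\Big).
\end{equation}

Let $p\in S\setminus S_0$. After a left translation and a rotation, $p=0$ and $\nu(p)=e_1$. Near $0$ we then have $\Om(S)=\{x<\varphi_0(w)\}$, with $\varphi_0$ smooth and
\begin{equation}\label{eq:flat}
|\varphi_0(w)|\leq C_S\|w\|^2,\qquad |\nabla^0\varphi_0(w)|\leq C_S\|w\|.
\end{equation}
Consequently there is $c_0=c_0(n)>0$ such that
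\begin{equation}\label{eq:dens}
c_0r^q\leq\sigma(S\cap B(p,r))\leq c_0^{-1}r^q
\end{equation}
for small $r$, locally uniformly in $p\in S\setminus S_0$.

Suppose that $\Om(S)=\{x<\varphi_0\}$ in a slab $\{w\in O,\ |x-\varphi_0(w)|<\varrho\}$, and that $\phi\in C_c^\infty(O)$ satisfies $\sup|\phi|\leq c\varrho$ with $c$ small. Then
\begin{equation}\label{eq:diffeo}
(x,w)\mapsto\big(x+\phi(w)\,\theta((x-\varphi_0(w))/\varrho),\,w\big)
\end{equation}
is a diffeomorphism compactly supported in the slab. It moves points by at most $\sup|\phi|$, and it replaces the graph of $\varphi_0$ by that of $\varphi_0+\phi$.

\subsection{A superharmonic function}
Let $n\geq2$. Then $\WW\cong\rr\times\hh^{n-1}$ is a Carnot group, with sub-Laplacian $\Delta_0=\sum_i(\nabla_i^0)^2$. Its fundamental solution $\Gamma$ is smooth, positive and $\Delta_0$-harmonic on $\WW\setminus\{0\}$, and homogeneous of degree $2-q$ (\cite{Fol}, \cite[Chapter 5]{BLU}). We multiply $\Gamma$ by a constant so that $\Gamma<\frac12$ on $\{\|w\|\geq\frac12\}$.

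\begin{lemma}\label{lem:G}
There is $G\in C^\infty(\WW)$ with $\min\{1,\Gamma\}\leq G\leq\Gamma$ such that $\chi=-\Delta_0G$ is nonnegative, and positive near $0$.
\end{lemma}
\begin{proof}
Let $\Upsilon(s)$ be smooth, concave, equal to $s$ for $s\leq2$ and constant for large $s$. Set $G=\Gamma$ where $\Gamma<1$, and $G=\Upsilon(\Gamma+y^2)-y^2$ where $\Gamma>\frac12$. Since $y^2\leq1$ on the latter set, the definitions agree and the bounds on $G$ hold. On that set,
\[
\chi=-\Upsilon''\,|\nabla^0(\Gamma+y^2)|^2+2(1-\Upsilon')\geq0.
\]
Near $0$, the function $G+y^2$ is constant, so $G$ is smooth and $\chi=2$.
\end{proof}
We put $G_r=r^{2-q}G\circ\delta_{1/r}$ and $\chi_r=r^{-q}\chi\circ\delta_{1/r}$. Thus $-\Delta_0G_r=\chi_r$, and $G_r=\Gamma$ on $\{\|w\|\geq r/2\}$.

\section{Mean curvature functionals: flexibility in the first Heisenberg group}\label{sec:one}
When $n=1$, we have $w=(y,\tau)$ and $\nabla^\varphi=\partial_y-2\varphi\partial_\tau$, and \eqref{eq:graph} becomes $H[\varphi]=-W^{-3}\nabla^\varphi\nabla^\varphi\varphi$.

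\begin{proposition}\label{prop:corr}
Let $O\subseteq\rr^2$ be open and bounded, and let $a<h<b$ and $\eps>0$. Let $\varphi_0$ be smooth near $\overline O$, with $a<H[\varphi_0]<b$ on $\overline O$. Let $\mathcal X$ be the set of $\varphi\in\varphi_0+C_c^\infty(O)$ such that
\[
|\varphi-\varphi_0|+|\nabla^\varphi\varphi-\nabla^{\varphi_0}\varphi_0|<\eps,\qquad a<H[\varphi]<b\qquad\text{on }\overline O.
\]
Then $\mathcal X$ contains a sequence along which $H[\varphi]\to h$ in measure on $O$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We describe one corrugation. Fix $\varphi\in\mathcal X$. On any sufficiently small disc $D\Subset O$ about a given point, the method of characteristics gives a smooth $v$ with $\nabla^\varphi v=0$ and $\frac12\leq v_\tau\leq2$. Let $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$, and let $s\neq0$. For large $k$, set
\[
A=\frac{s\zeta}{v_\tau},\qquad \vartheta=ky+\frac{k^3v}{2s},\qquad \varphi_k=\varphi+k^{-2}A\sin\vartheta .
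\]
Since $\nabla^{\varphi_k}=\nabla^\varphi-2k^{-2}A\sin\vartheta\,\partial_\tau$, we have the exact identity
\[
\nabla^{\varphi_k}\vartheta=k(1-\zeta\sin\vartheta).
\]
Therefore
\[
\nabla^{\varphi_k}\varphi_k=\nabla^\varphi\varphi+k^{-1}A(1-\zeta\sin\vartheta)\cos\vartheta+k^{-2}\Psi_k(w,\vartheta),
\]
where $\Psi_k=(\nabla^\varphi A-2A\varphi_\tau)\sin\vartheta-2k^{-2}AA_\tau\sin^2\vartheta$ is bounded in $C^1$ as a function of $(w,\vartheta)$. In particular $\varphi_k\to\varphi$ and $\nabla^{\varphi_k}\varphi_k\to\nabla^\varphi\varphi$ uniformly. Differentiating once more,
\begin{equation}\label{eq:corr}
H[\varphi_k]=H[\varphi]+\mathcal E(w,\vartheta)+O(k^{-1}),\qquad
\mathcal E=\frac{A}{W[\varphi]^3}(1-\zeta\sin\vartheta)(\sin\vartheta+\zeta\cos2\vartheta).
\end{equation}
The function $\mathcal E$ is small with $s$, but its mean in $\vartheta$ is of the same order:
\begin{equation}\label{eq:mean}
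|\mathcal E|\leq8|s|\zeta,\qquad \frac1{2\pi}\int_0^{2\pi}\mathcal E\,d\vartheta=-\frac{s\zeta^2}{2v_\tau W[\varphi]^3}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Set
\[
g(u)=\frac{(u-h)^2}{(u-a)(b-u)},\qquad I(\varphi)=\int_Og(H[\varphi])\,dw .
\]
The function $g$ blows up at $a$ and $b$, and $g'\neq0$ on $(a,b)\setminus\{h\}$. Let $J$ be an open interval with closure in $(a,b)\setminus\{h\}$. We claim that there is $c_J>0$, independent of $\varphi\in\mathcal X$, such that
\begin{equation}\label{eq:descent}
\inf_{\mathcal X}I\leq I(\varphi)-c_J\,|\{w\in O:H[\varphi]\in J\}|.
\end{equation}
Give $s$ the sign of $g'$ on $J$, and take $|s|$ so small that the closed $9|s|$-neighborhood of $J$ lies in $(a,b)$. If $H[\varphi]\in J$ on $D$, Step 1 shows that $\varphi_k\in\mathcal X$ for large $k$. By \eqref{eq:corr} and the Riemann--Lebesgue lemma in the variable $v$,
\[
\lim_{k\to\infty}I(\varphi_k)-I(\varphi)=\int_D\frac1{2\pi}\int_0^{2\pi}\big(g(H[\varphi]+\mathcal E)-g(H[\varphi])\big)\,d\vartheta\,dw .
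\]
Since $W[\varphi]$ is bounded uniformly on $\mathcal X$, Taylor's formula and \eqref{eq:mean} bound the inner mean by $(-c'|s|+C's^2)\zeta^2$. Here $c',C'>0$ do not depend on $\varphi$, $D$ or small $s$. Fix $s$ with $C'|s|\leq c'/2$. By Vitali's theorem, finitely many disjoint small discs fill half of the measure of the open set $\{w\in O:H[\varphi]\in J\}$. Corrugating on all of them, with $\zeta=1$ on half of each, yields \eqref{eq:descent}.

\smallskip\noindent\textbf{Step 3.} Take a minimizing sequence for $I$ in $\mathcal X$. By \eqref{eq:descent}, $|\{H[\varphi]\in J\}|\to0$ along it, for every $J$ as above. Since $I$ stays bounded, the set where $H[\varphi]$ is close to $a$ or $b$ has uniformly small measure. Hence $H[\varphi]\to h$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}, and of Theorem~\ref{thm:mink} for $n=1$]
Let $S$ be mean convex, with $f(H)\in L^1(S^+,\sigma)$. Choose finitely many open pieces of $S^+$ with disjoint compact closures in $S^+$, each closure lying in an intrinsic graph, so that the integral of $1+|f(H)|$ over the rest of $S^+$ is less than $1/j$. Choose $0<a<h<b$ with $a<H<b$ on these closures. The pieces lie in disjoint slabs as in Section~\ref{sub:graph}.

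Apply Proposition~\ref{prop:corr} on each piece with $\eps$ small, and use \eqref{eq:diffeo}. The area element changes by at most $\eps\,dw$, and $f$ is bounded and continuous on $[a,b]$. We obtain mean convex surfaces $S_j\to S$, strictly mean convex if $S$ is, with
\[
\int_{S_j^+}f(H)\,d\sigma\to f(h)\,\sigma(S^+).
\]
This proves Theorem~\ref{thm:f}. Taking $f(H)=H$ and $h=\ell/\sigma(S^+)$ gives Theorem~\ref{thm:mink} for $0<\ell<\infty$. The cases $\ell=0$ and $\ell=\infty$ follow by a diagonal argument.
\end{proof}

\section{Total mean curvature: flexibility in higher dimensions}\label{sec:high}
Let $n\geq2$. Write $\M[\varphi]=W[\varphi]H[\varphi]$, so that $H\,d\sigma=\M[\varphi]\,dw$. By \eqref{eq:graph},
\[
\M[\varphi]=-\sum_i\nabla_i^\varphi P_i+W^{-2}\sum_{i,j}P_iP_j\nabla_i^\varphi P_j .
\]
The linear part of $\M$ is $-\Delta_0\varphi$, and its quadratic part is $\mathcal N[\varphi]=2\varphi_y\varphi_\tau+4\varphi\varphi_{y\tau}$. For compactly supported $\varphi$,
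\begin{equation}\label{eq:B}
\int_\WW\mathcal N[\varphi]\,dw=-2\mathcal B(\varphi),\qquad\text{where }\mathcal B(\varphi)=\int_\WW\varphi_y\varphi_\tau\,dw .
\end{equation}

Let $D^I$ denote a product of $|I|$ of the fields $\nabla^0_i$, and set
\[
\jw=1+\|w\|,\qquad [g](w)=\sum_{|I|\leq4}\jw^{|I|-1}|D^Ig(w)| .
\]
Since $\partial_\tau$ is a commutator of these fields, $\M[g](w)$ and $W[g](w)$ are fixed smooth functions of the numbers $D^Ig(w)$, $|I|\leq4$. Multiplying each $D^Ig(w)$ by $r^{|I|-1}$ multiplies $\M$ by $r$ and leaves $W$ unchanged. Take $r=\jw$ and apply Taylor's formula. Wherever $[u],[g]\leq1$, we get
\begin{align}
|\M[g]+\Delta_0g-\mathcal N[g]|&\leq C\jw^{-1}[g]^3,& |\mathcal N[g]|&\leq C\jw^{-1}[g]^2,\label{eq:tay1}\\
|\M[u+g]-\M[u]-\M[g]|&\leq C\jw^{-1}[u][g],& |W[u+g]-W[u]|&\leq C[g].\label{eq:tay2}
\end{align}

We first construct a bump on the flat graph. It is mean convex up to a tiny error, and its total mean curvature has a prescribed sign.

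\begin{lemma}\label{lem:bump}
Let $\varsigma\in\{-1,1\}$. There is $C_0=C_0(n)$ such that, for all large $R$, some $g_R\in C_c^\infty(\{\|w\|<R\})$ satisfies
\[
[g_R]\leq\jw^{1-q},\qquad \M[g_R]\geq c\jw^{-q-1}-C_0R^{-q}\ \text{ on }\{\|w\|<R\},\qquad c\leq\varsigma\int_\WW\M[g_R]\,dw\leq C .
\]
\end{lemma}
\begin{proof}
We have $|D^IG_r|\leq C(r+\|w\|)^{2-q-|I|}$ for $|I|\leq4$, and $\chi$ is positive near $0$. Hence $\psi=\sum_{j\geq0}2^{-j}G_{2^j}$ is smooth and satisfies
\begin{equation}\label{eq:psi}
[\psi]\leq C\jw^{1-q},\qquad-\Delta_0\psi\geq c\jw^{-q-1}.
\end{equation}
The integral $\mathcal B(\psi)$ converges, its integrand being $O(\jw^{1-2q})$. Choose $\zeta\in C_c^\infty(\WW)$ with $\mathcal B(\zeta)\neq0$, for instance a cut-off of $\sin k(y+\tau)$ with $k$ large. After multiplying $\zeta$ by a small constant, $\psi\pm\zeta$ also satisfy \eqref{eq:psi}. Since
\[
\mathcal B(\psi+\zeta)+\mathcal B(\psi-\zeta)-2\mathcal B(\psi)=2\mathcal B(\zeta)\neq0,
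\]
we may assume $\mathcal B(\psi)\neq0$. The reflection $y\mapsto-y$ preserves \eqref{eq:psi} and changes the sign of $\mathcal B$. So we may assume $\varsigma\mathcal B(\psi)<0$.

Fix $\omega\in C_c^\infty(\{\|w\|<1\})$ equal to $1$ on $\{\|w\|\leq\frac12\}$, and let $\psi_R=(\omega\circ\delta_{1/R})\psi$. Then $[\psi_R]\leq C\jw^{1-q}$, and $\mathcal B(\psi_R)\to\mathcal B(\psi)$ by dominated convergence. Moreover $-\Delta_0\psi_R\geq c\jw^{-q-1}-CR^{-q}$ on $\{\|w\|<R\}$. For small $e>0$, \eqref{eq:B} and \eqref{eq:tay1} give, uniformly in $R\geq1$,
\[
\M[e\psi_R]\geq-e\Delta_0\psi_R-Ce^2\jw^{1-2q},\qquad\int_\WW\M[e\psi_R]\,dw=-2e^2\mathcal B(\psi_R)+O(e^3).
\]
As $2q-1\geq q+1$, we can take $g_R=e\psi_R$ with $e=e(n)$ small.
\end{proof}

Next we plant the bump on $S$. The curvature of $S$ absorbs the error $C_0R^{-q}$, and the gain is a fixed fraction of the curvature that is used.

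\begin{lemma}\label{lem:local}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $p\in S^+$ and $\varsigma\in\{-1,1\}$. For all small $\rho$ there is a diffeomorphism $\Phi$, compactly supported in $B(p,\rho)$, such that $S'=\Phi(S)$ is non-characteristic with $H>0$ in $B(p,\rho)$, and
\[
\varsigma\big(\tmc(S')-\tmc(S)\big)\geq\eta\int_{S\cap B(p,3\rho)}H\,d\sigma .
\]
Moreover, $\tmc(S')-\tmc(S)=O(\rho^q)$ and $\sigma(S')-\sigma(S)=o(\rho^q)$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Let $\varphi_0$ be as in \eqref{eq:flat}, and $H_0=H(p)=\M[\varphi_0](0)$. Define $R$ and $r$ by
\[
R^{q-1}=\frac{8C_0}{H_0\rho},\qquad rR=\frac\rho2 .
\]
Then $R\to\infty$ and $r/\rho\to0$ as $\rho\to0$, and
\begin{equation}\label{eq:scales}
C_0R^{-q}=\tfrac14H_0r,\qquad r^{q-1}=\frac{H_0\rho^q}{2^{q+2}C_0}.
\end{equation}
Replace $\varphi_0$ by $\varphi_0+r\,g_R\circ\delta_{1/r}$. The perturbation is supported in $\{\|w\|<\rho/2\}$ and is bounded by $r=o(\rho)$. So \eqref{eq:diffeo}, with $\varrho=\rho/4$, provides $\Phi$.

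After dilating by $1/r$, the old and new graphs are those of $u=r^{-1}\varphi_0\circ\delta_r$ and $u+g_R$. On $\{\|w\|<R\}$, for small $\rho$, we have $\M[u]\geq\frac34H_0r$, and $[u]\leq C_Sr\jw\leq1$ by \eqref{eq:flat}. Hence \eqref{eq:tay2} gives
\begin{equation}\label{eq:cross}
|\M[u+g_R]-\M[u]-\M[g_R]|\leq C_Sr\jw^{1-q}.
\end{equation}
By Lemma~\ref{lem:bump} and \eqref{eq:scales},
\[
\M[u+g_R]\geq\tfrac12H_0r+c\jw^{-q-1}-C_Sr\jw^{1-q}.
\]
The right-hand side is positive where $C_S\jw^{1-q}\leq H_0/2$. The remaining set is bounded independently of $\rho$, and there it is positive once $r$ is small. Thus $H>0$ on the new graph.

Since $\int_{\{\|w\|<R\}}\jw^{1-q}dw\leq CR$, integrating \eqref{eq:cross} and the last inequality of \eqref{eq:tay2} yields
\[
\tmc(S')-\tmc(S)=r^{q-1}\Big(\int_\WW\M[g_R]\,dw+O(\rho)\Big),\qquad|\sigma(S')-\sigma(S)|\leq Cr^qR=o(\rho^q).
\]
By \eqref{eq:scales} and Lemma~\ref{lem:bump}, $\varsigma(\tmc(S')-\tmc(S))$ lies between $cH_0\rho^q$ and $CH_0\rho^q$ for small $\rho$. Finally, $\int_{S\cap B(p,3\rho)}H\,d\sigma\leq CH_0\rho^q$ by \eqref{eq:dens}.
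\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mink} for $n\geq2$]
Fix $\varsigma\in\{-1,1\}$ and $\eps>0$, and choose a compact set $K\subseteq S^+$ with $\int_KH\,d\sigma\geq\frac12\tmc(S)>0$. For each $p\in K$, choose $\rho<\eps$ so small that Lemma~\ref{lem:local} applies, $S\cap B(p,\rho)\subseteq S^+$, and
\[
|\sigma(S')-\sigma(S)|\leq\eps\,\sigma(S\cap B(p,\rho)),\qquad|\tmc(S')-\tmc(S)|<\eps .
\]
By compactness and the $3r$-covering lemma, finitely many of these balls are disjoint and their triples cover $K$. Perform the corresponding modifications one at a time. Throughout this process the hypersurface stays mean convex, strictly if $S$ is. Points move by at most $2\eps$, and the area changes by at most $\eps\sigma(S)$. At the end, $\tmc$ has been multiplied by at most $1-\eta/2$ if $\varsigma=-1$, and by at least $1+\eta/2$ if $\varsigma=1$.

Since $\eta$ depends only on $n$, we can repeat this any finite number of times, with arbitrarily small total displacement and change of area. So $\tmc$ can be made arbitrarily small or arbitrarily large. Each single modification changes $\tmc$ by less than $\eps$. Stopping at the right one, we come within $\eps$ of any $\ell\in(0,\infty)$.
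\end{proof}

\section{Total inverse mean curvature: the Heintze--Karcher inequality}\label{sec:hk}
The next lemma says that a measure of small mass cannot be dense at all points where the mean curvature is moderate.

\begin{lemma}\label{lem:abp}
Let $n\geq2$. There are $C_1>0$ and $r_0,\lambda\in(0,1)$, depending only on $n$, with the following property. Let $S$ be mean convex, let $p\in\Om(S)$ satisfy $d(p,S)=2$, and let $\mu$ be a Borel measure on $\hh^n$ of total mass at most $r_0^q$. Set
\[
r_k=\lambda^kr_0,\qquad m_k(\xi)=r_k^{-q}\mu(B(\xi,r_k)).
\]
Then there are points $p_k\in S\setminus S_0$, converging to a point of $(S\setminus S_0)\cap B(p,3)$, such that
\[
H(p_k)+m_{k+1}(p_k)\leq C_1\qquad\text{for all }k\geq1 .
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} We construct two kernels. In this step we write points as $(xe_1)\cdot w$ with $w\in\WW$, the order being opposite to that of Section~\ref{sub:graph}. Then $L_{e_1}$ acts as $\Delta_0$ in the variable $w$. For $\lambda\leq\frac14$, set
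\[
\Theta=\theta(x)\chi(w),\qquad\mathcal K=\theta(x/\lambda)\,(G_\lambda-G)(w).
\]
Both are smooth and supported in $B(0,1)$. By Lemma~\ref{lem:G}, at each point either $G_\lambda=\Gamma\geq G$ or $G_\lambda\geq\lambda^{2-q}$. As $G$ is bounded, we can fix $\lambda$ so small that $\mathcal K\geq0$, and also $\Theta\geq c$ on $B(0,\lambda)$. Since $\theta(x/\lambda)\leq\theta(x)$,
\[
L_{e_1}\mathcal K=\theta(x/\lambda)(\chi-\chi_\lambda)\leq\Theta-\lambda^{-q}\,\Theta\circ\delta_{1/\lambda}.
\]
For $U\in U(n)$, define
\[
V_k^U(\xi)=r_k^{2-q}\!\int\mathcal K\big(U^{-1}\delta_{1/r_k}(\zeta^{-1}\xi)\big)d\mu(\zeta),\qquad
\mathcal D_k^U(\xi)=r_k^{-q}\!\int\Theta\big(U^{-1}\delta_{1/r_k}(\zeta^{-1}\xi)\big)d\mu(\zeta).
\]
Left-invariant derivatives fall on the kernels, so
\begin{gather}
0\leq V_k^U\leq Cr_k^2m_k,\qquad|\nabla V_k^U|\leq Cr_km_k,\qquad|\nabla^2V_k^U|\leq Cm_k,\label{eq:V}\\
L_{Ue_1}V_k^U\leq\mathcal D_k^U-\mathcal D_{k+1}^U,\qquad cm_{k+1}\leq\mathcal D_k^U\leq Cm_k,\qquad|\mathcal D_k^U-\mathcal D_k^{U'}|\leq C|U-U'|m_k.\label{eq:D}
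\end{gather}

\smallskip\noindent\textbf{Step 2.} We set up an induction. Let $E=\hh^n\setminus\Om(S)$, and let $p_0\in S$ be a nearest point to $p$. Translate the midpoint of a minimizing geodesic from $p$ to $p_0$ to the origin. Then $p_0$ minimizes $F_0=\|\cdot\|$ on $E$. The second half of the geodesic projects to an arc of length $1$ turning by at most $\pi$, so $|z(p_0)|\geq2/\pi>\frac12$. Hence $F_0$ is smooth on $B(p_0,\frac12)$, and there $|\nabla F_0|=1$ and $|\nabla^2F_0|\leq C$.

Set $\gamma=1/(8q+4)$, $R_k=r_k^{1-2\gamma}$ and $a_k=1+r_k^\gamma$, and note that $R_{k+1}\leq R_k/2$. We shall fix $M\geq1$ and then $r_0$, both depending only on $n$, with $R_0\leq\frac12$. The constants $c,C$ below depend on neither.

Given $F_k$ and $p_k$, let $\nu_k=\nabla F_k(p_k)/|\nabla F_k(p_k)|$. Choose $U_k\in U(n)$ with $U_ke_1=\nu_k$ and, if $k\geq1$, with $|U_k-U_{k-1}|\leq C|\nu_k-\nu_{k-1}|$. Write $V_k=V_k^{U_k}$ and $\mathcal D_k=\mathcal D_k^{U_k}$, and define
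\[
F_{k+1}=F_k+a_kV_k+\Pi_k,\qquad\Pi_k\big(p_k\cdot(z,t)\big)=r_k^\gamma R_k^{-2}(|z|^4+t^2).
\]
As $F_{k+1}\geq F_0$ is continuous, it has a minimum point $p_{k+1}$ on $E$. We claim that
\begin{gather}
m_j(p_k)\leq Mr_j^{-\gamma}\qquad\text{for }0\leq j\leq k,\label{eq:ind1}\\
d(p_k,p_{k-1})\leq\tfrac12R_{k-1},\qquad|\nabla F_k(p_k)-\nabla F_{k-1}(p_{k-1})|\leq r_{k-1}^{1/2}\qquad\text{if }k\geq1.\label{eq:ind2}
\end{gather}
For small $r_0$, \eqref{eq:ind2} implies that the balls $B(p_k,R_k)$ are nested, that $|\nabla F_k(p_k)|\geq\frac12$ (so that $\nu_k$ is defined), and that $|\nu_k-\nu_j|\leq Cr_j^{1/2}$ for $j\leq k$. The claim holds for $k=0$, since $m_0\leq1$. Assume it up to $k$.

\smallskip\noindent\textbf{Step 3.} We prove \eqref{eq:ind2} for $k+1$. Since $V_k\geq0$ and $p_k$ minimizes $F_k$ on $E$,
\[
F_k(p_k)+\Pi_k(p_{k+1})\leq F_{k+1}(p_{k+1})\leq F_{k+1}(p_k)\leq F_k(p_k)+CMr_k^{2-\gamma}.
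\]
Hence $d(p_{k+1},p_k)^4\leq CMr_k^{2\gamma}R_k^4$, which gives the first inequality if $r_0$ is small.

By \eqref{eq:ind1} and the bound on the total mass, $\mu(B(p_k,r))\leq CMr^{q-\gamma}$ for all $r\geq r_k$. If $\xi\in B(p_k,R_k)$ and $j\leq k$, then $B(\xi,r_j)\subseteq B(p_k,2R_j)$, so
\begin{equation}\label{eq:rough}
m_j(\xi)\leq CMr_j^{-q}R_j^{q-\gamma}\leq CMr_j^{-(2q+1)\gamma}=CMr_j^{-1/4}.
\end{equation}
Also $|\nabla^2\Pi_j(\xi)|\leq Cr_j^\gamma$, because $\xi\in B(p_j,R_j)$. By \eqref{eq:V},
\begin{equation}\label{eq:hess}
|\nabla^2F_{k+1}|\leq CMr_k^{-1/4}\qquad\text{on }B(p_k,R_k).
\end{equation}
Integrate along a geodesic from $p_k$ to $p_{k+1}$. As $\nabla\Pi_k(p_k)=0$,
\[
|\nabla F_{k+1}(p_{k+1})-\nabla F_k(p_k)|\leq CMr_k^{-1/4}R_k+2|\nabla V_k(p_k)|\leq CMr_k^{2/3}\leq r_k^{1/2}
\]
if $r_0$ is small.

\smallskip\noindent\textbf{Step 4.} We prove \eqref{eq:ind1} for $k+1$. All functions in this step are evaluated at $p_{k+1}$. For $j\leq k$, both $|\nu_{k+1}-\nu_j|$ and $|U_{j+1}-U_j|$ are at most $Cr_j^{1/2}$. So \eqref{eq:V}, \eqref{eq:D} and \eqref{eq:rough} give
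\[
L_{\nu_{k+1}}V_j\leq\mathcal D_j-\mathcal D_{j+1}+Cr_j^{1/2}m_j\leq\mathcal D_j-\mathcal D_{j+1}+CMr_j^{1/4}.
\]
For small $r_0$ the errors $CMr_j^{1/4}$ sum to at most $1$. By \eqref{eq:touch}, mean convexity and summation by parts,
\[
0\leq\tfrac12H\leq C+\sum_{j=0}^ka_j(\mathcal D_j-\mathcal D_{j+1})=C+a_0\mathcal D_0-\sum_{j=1}^k(a_{j-1}-a_j)\mathcal D_j-a_k\mathcal D_{k+1}.
\]
Here $\mathcal D_0\leq C$, $a_{j-1}-a_j\geq cr_j^\gamma$ and $\mathcal D_j\geq cm_{j+1}$. Therefore
\begin{equation}\label{eq:key}
H+\sum_{j=1}^kr_j^\gamma m_{j+1}+m_{k+2}\leq C_1,
\end{equation}
with $C_1$ independent of $M$ and $r_0$. Since always $m_0\leq1$ and $m_1\leq\lambda^{-q}$, the choice $M=\max\{C_1,\lambda^{-q}\}$ closes the induction. Moreover, \eqref{eq:key} contains the required inequality.

\smallskip\noindent\textbf{Step 5.} The points $p_k$ converge to some $p_\infty\in S$, with $d(p_k,p_\infty)\leq R_k$. In particular $p_\infty\in B(p,3)$. The level set of $F_k$ through $p_k$ is tangent to $S$, and $|TF_k(p_k)|\leq CMr_k^{-1/4}$ by \eqref{eq:hess}. Hence $|N^{\mathcal H}(p_k)|\geq cM^{-1}r_k^{1/4}$. Since $S$ is of class $C^2$, the function $|N^{\mathcal H}|$ is Lipschitz. If $p_\infty$ were characteristic, we would get $|N^{\mathcal H}(p_k)|\leq C_SR_k\leq C_Sr_k^{1/2}$, which is impossible for large $k$.
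\end{proof}

\begin{proposition}\label{prop:measure}
Let $n\geq2$, let $S$ be mean convex, and let $p\in\Om(S)$ and $\varrho=d(p,S)$. Then
\[
\sigma\big(\{\xi\in(S\setminus S_0)\cap B(p,2\varrho):H(\xi)<C/\varrho\}\big)\geq c\varrho^q .
\]
\end{proposition}
\begin{proof}
By scaling, assume $\varrho=2$. Let $\Sigma$ be the set of points of $(S\setminus S_0)\cap B(p,4)$ where $H<C_1+1$, and let $\mu$ be the restriction of $2C_1c_0^{-1}\sigma$ to $\Sigma$. Suppose that $\mu$ has mass at most $r_0^q$, and take $p_k\to p_\infty$ from Lemma~\ref{lem:abp}. Then $H(p_\infty)\leq C_1$, so $\Sigma$ is a neighborhood of $p_\infty$ in $S$. By \eqref{eq:dens}, $m_{k+1}(p_k)\geq2C_1$ for large $k$, a contradiction. Thus $\sigma(\Sigma)>c_0r_0^q/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
For $n=1$, apply Theorem~\ref{thm:f} to the Pansu sphere $S$, with $f(H)=1/H$. It gives $\kappa_1\leq\sigma(S)/(h|\Om(S)|)$ for every $h>0$, so $\kappa_1=0$.

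Let $n\geq2$. By the $5r$-covering lemma, there are points $p_i\in\Om(S)$, with $\varrho_i=d(p_i,S)$, such that the balls $B(p_i,2\varrho_i)$ are disjoint and the balls $B(p_i,10\varrho_i)$ cover $\Om(S)$. By Proposition~\ref{prop:measure},
\[
|\Om(S)|\leq C\sum_i\varrho_i^{q+1}\leq C\sum_i\int_{S\cap B(p_i,2\varrho_i)}\frac{d\sigma}H\leq C\int_S\frac{d\sigma}H.\qedhere
\]
\end{proof}

\section{Total inverse mean curvature: rotationally invariant spheres}\label{sec:rot}
Let $S$ be as in Theorem~\ref{thm:rot}. Its profile $(r(s),t(s))$, where $r=|z|$, runs from the lower pole to the upper one. As in \cite[Section 8]{FPV}, we parametrize it so that $r\dot r=\cos\beta$ and $\dot t=\sin\beta$. Then $\nu=(\sin\beta\,z+\cos\beta\,Jz)/r$, where $J(x,y)=(-y,x)$. With $\omega_n$ the area of the unit sphere of $\rr^{2n}$,
\[
H=r\dot\beta+(2n-1)\frac{\sin\beta}r,\qquad d\sigma=\omega_nr^{2n-1}ds,\qquad|\Om(S)|=\frac{\omega_n}{2n}\int r^{2n}\sin\beta\,ds .
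\]

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
We may assume $\int_SH^{-1}d\sigma<\infty$. Near each pole $r$ is a parameter on the profile, and the identity $\frac d{ds}(r^{2n-1}\sin\beta)=r^{2n-1}H\dot r$ gives
\begin{equation}\label{eq:pole}
r^{2n-1}\sin\beta=\int_0^ru^{2n-1}H\,du>0.
\end{equation}
The tangent of the embedded profile turns by $\pi$, and $\beta$ lies in the same quadrant as the tangent angle. So we can assume $\beta\in(0,\pi)$ near both poles. Since $\dot\beta=H/r>0$ wherever $\sin\beta=0$, it follows that $\beta\in(0,\pi)$ everywhere. By \eqref{eq:pole} and the Cauchy--Schwarz inequality,
\[
\frac{r^{2n+2}}{\sin\beta}=\frac{r^{4n+1}}{\int_0^ru^{2n-1}H\,du}\leq C\int_0^r\frac{u^{2n}}H\,du .
\]
The last integral tends to $0$ at the poles, because $ds\geq r\,|dr|$.

Set $b=2/(4n+1)$ and $\phi=br/\sin\beta$. Expanding the square and using the formula for $H$, one checks that
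\[
\frac{r^{2n-1}}H=r^{2n-1}\frac{(1-H\phi)^2}H+(2n+2)b^2r^{2n}\sin\beta+b^2\frac d{ds}\big(r^{2n+2}\cot\beta\big).
\]
The last term integrates to zero by the previous estimate. Hence
\[
\int_S\frac{d\sigma}H=\frac{16n(n+1)}{(4n+1)^2}\,|\Om(S)|+\int_S\frac{(1-H\phi)^2}H\,d\sigma .
\]
This proves the inequality. Equality means $H\phi=1$, that is, $r^2\dot\beta=\frac32\sin\beta$. In that case $\beta$ is increasing, $r^{-3/2}\sin\beta$ is constant, and $dt/d\beta=\frac23r^2$, which gives \eqref{eq:opt}.

Conversely, \eqref{eq:opt} is a graph with $|dt/dr|=r^{5/2}(1-r^3)^{-1/2}$ near the poles. So it defines a hypersurface of class $C^2$, smooth away from the poles. Its mean curvature is $H=\frac{4n+1}2\sqrt r>0$, and it attains equality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} L. Ambrosio, S. Rigot, \emph{Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. 208 (2004).
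\bibitem{ASV} L. Ambrosio, F. Serra Cassano, D. Vittone, \emph{Intrinsic regular hypersurfaces in Heisenberg groups}, J. Geom. Anal. 16 (2006).
\bibitem{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.
\bibitem{BP} J. M. Borwein, D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. 303 (1987).
\bibitem{CKL1} W.-C. Chen, W.-T. Kao, C.-K. Lien, \emph{The sharp isoperimetric inequality in the first Heisenberg group}, arXiv:2610.07632.
\bibitem{CKL2} W.-C. Chen, W.-T. Kao, C.-K. Lien, \emph{The isoperimetric inequality in higher-dimensional Heisenberg groups}, arXiv:2610.03905.
\bibitem{CEK} O. Chodosh, M. Eichmair, T. Koerber, \emph{On the Minkowski inequality near the sphere}, arXiv:2306.03848.
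\bibitem{CM} D. Cioranescu, F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.
\bibitem{CZ} J. Cui, P. Zhao, \emph{Horizontal inverse mean curvature flow in the Heisenberg group}, arXiv:2306.15469.
\bibitem{FPV} M. Fogagnolo, A. Pinamonti, S. Verzellesi, \emph{Unexpected phenomena for mean curvature functionals in the Heisenberg group}, arXiv:2605.29912.
\bibitem{Fol} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975).
\bibitem{Gla} F. Glaudo, \emph{Minkowski inequality for nearly spherical domains}, arXiv:2109.04972.
\bibitem{MS} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\rr^n$}, Comm. Pure Appl. Math. 26 (1973).
\bibitem{Mon} F. Montefalcone, \emph{Isoperimetric and Sobolev inequalities on hypersurfaces in sub-Riemannian Carnot groups}, arXiv:1012.2442.
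\bibitem{NY} A. Naor, R. Young, \emph{Foliated corona decompositions}, Acta Math. 229 (2022).
\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana 3 (1987).
\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem{Ver} S. Verzellesi, \emph{Variation formulas for mean curvature functionals}, arXiv:2608.03431.
\end{thebibliography}
\end{document}
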